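\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\l}{\lambda}
\newcommand{\lc}{\lambda_c}
\newcommand{\s}{\sigma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Survival of the Critical Contact Process on Star-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the contact process survives at its critical point on every
star-like graph with sufficiently many arms. The number of arms required does
not depend on how they are joined. In particular, on a junction of many
half-lines the phase transition is discontinuous, although the critical value
is that of $\ZZ$. This confirms a prediction of Juh\'asz and Igl\'oi in the
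case of many arms. The proof cuts the graphical representation into
half-planes and assembles planar crossings, of all scales, into an infinite
path.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The contact process with infection rate $\l>0$ on a connected, locally finite
graph $G=(V,E)$ is the Markov process $(\xi_t)$ on subsets of $V$ with
transitions
\begin{equation}
\xi\to\xi\setminus\{v\}\ \mbox{ at rate }1,\qquad
\xi\to\xi\cup\{v\}\ \mbox{ at rate }\l\,|\{v'\in\xi:vv'\in E\}|.
\end{equation}
The vertices in $\xi_t$ are called infected. Start the process from a single
vertex $o$, and put
\begin{equation}
\tau=\inf\{t:\xi_t=\varnothing\},\qquad\theta(\l)=\PP_\l(\tau=\infty).
\end{equation}
The process \emph{survives} if $\theta(\l)>0$, and otherwise it \emph{dies
out}. It \emph{survives strongly} if, with positive probability, $o$ is
infected at arbitrarily large times. These properties do not depend on $o$.
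The critical value of $G$ is $\inf\{\l:\theta(\l)>0\}$, and we reserve the
symbol $\lc$ for the critical value of $\ZZ$. On $\ZZ^d$ the critical process
dies out, by the theorem of Bezuidenhout and Grimmett~\cite{bg90}.
See~\cite{liggett} for general background.

We are concerned with \emph{star-like} graphs, which consist of finitely many
half-lines, or arms, attached to a finite core (Definition~\ref{star_def}).
The simplest is the \emph{star graph}, whose core is one vertex.
Bj\"ornberg~\cite{bjo} introduced this class, and showed that the quantum
Ising model has the same critical value on each of its members as on $\ZZ$.
The same holds for the contact process. Our question is what happens
\emph{at} the critical value.

On the basis of simulations and a scaling theory, Juh\'asz and
Igl\'oi~\cite{ji} predicted that the transition on the star graph is
discontinuous when there are three or more arms. To our knowledge this has not
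been proved for any number of arms. The following is a special case of our
main result, Theorem~\ref{main_thm}.

\begin{theorem}\label{star_thm}
There is $N_0<\infty$ such that, on the star graph with $N\geq N_0$ arms, the
contact process dies out for $\l<\lc$ and survives strongly for $\l=\lc$.
\end{theorem}

The effect is due to the number of arms and not to the degree of the centre.
Indeed the same $N_0$ works for every core, for instance for a path to which
the arms are attached one at a time and far apart. We also confirm, for many
arms, a second prediction of~\cite{ji}: the lifetime of the subcritical process
diverges at $\lc$ with an exponent that grows with the number of arms
(Theorem~\ref{life_thm}). Our $N_0$ is very large, and we do not reach the
predicted value $3$.

Survival at criticality was known for inhomogeneous recovery
rates~\cite{mss}, and for certain specially constructed graphs with infinitely
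many branch points~\cite{ss,bdv}. In contrast, Andjel and Rolla~\cite{ar}
proved that the critical process on a half-line dies out even if finitely many
rates are changed, and they record the corresponding statement for $\ZZ$ as a
conjecture. The closest result to ours is that of Duminil-Copin, Garban and
Tassion~\cite{dgt}. They showed that unoriented critical percolation and
random-cluster models have an infinite cluster on a ``book'' of many
half-planes glued along a line. Their proof uses some of the pages to make the
edges of the common line open with probability close to one. It then runs a
renormalization related to that for one-dimensional long-range
percolation~\cite{ns}. The first of these steps is not available for a general
core.

We follow the method of~\cite{bjo}. The space-time $G\times\RR$ is cut along
the core into half-planes, any two of which form a copy of $\ZZ\times\RR$.
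Planar estimates, uniform in the scale, are proved in these pieces and then
combined by positive association. In~\cite{bjo} one dual path in \emph{every}
arm is used to block the system. Here we turn this around: one infection path
in \emph{some} arm is enough to carry the process over a period of time, and
copies of $\ZZ$ hand the infection from arm to arm. The planar input is the
box-crossing theorem of Duminil-Copin, Tassion and Teixeira~\cite{dtt}. To
combine the scales we adapt the Lipschitz percolation argument of Dirr, Dondl,
Grimmett, Holroyd and Scheutzow~\cite{lip}.

\section{Background and notation}\label{background}

We use the definition of~\cite{bjo}, except that we do not require planarity.

\begin{definition}\label{star_def}
An infinite, connected, locally finite graph is \emph{star-like} if all but
finitely many of its vertices have degree at most two.
\end{definition}

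A star-like graph $G$ is the union of a finite connected \emph{core} $K$ and
$N\geq1$ disjoint half-lines, the \emph{arms}, each joined to $K$ by a single
edge at its endpoint. We number the arms and take $o\in K$. The \emph{depth}
of a vertex is its distance from $K$. For $i\neq j$, let $Z_{ij}$ be the copy
of $\ZZ$ formed by arm $i$, a shortest connecting path through $K$, and arm
$j$. We picture it with arm $i$ on the left.

The graphical representation consists of independent Poisson processes on
$\RR$. Each vertex carries \emph{recovery marks} at rate $1$, and each
oriented edge carries \emph{arrows} at rate $\l$. A \emph{path} moves forwards
in time, jumps only along arrows, and avoids recovery marks. Then $\xi_t$ is
the set of vertices reached at time $t$ by paths from $\xi_0\times\{0\}$. An
event is \emph{increasing} if it is preserved by adding arrows and deleting
recovery marks. We use three standard facts, see~\cite{liggett,bg91}.
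\begin{itemize}
\item (Harris' inequality.) Increasing events are positively correlated, and
so are decreasing events.
\item (Planarity.) Let two paths in $\ZZ$ be defined on the same time
interval. If one starts weakly to the left of the other and ends weakly to its
right, then they meet. At a meeting point one may switch from either path to
the other.
\item (Exponential decay.) On $\ZZ$, for each $\l<\lc$ there are $C,\alpha>0$
such that $\PP_\l(\tau>t)\leq Ce^{-\alpha t}$ for all $t$.
\end{itemize}

Consider now the process on $\ZZ$ with $\l=\lc$. Let $V(w,t)$ be the
probability that the box $[0,w]\times[0,t]$ contains a path from time $0$ to
time $t$. Let $H(w,t)$ be the probability that it contains a path from its
left side to its right side. By symmetry $H(w,t)$ is also the probability of a
crossing from right to left.

\begin{theorem}[Box-crossing property~\cite{dtt}]\label{box_thm}
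There are $c_0>0$ and positive integers $w(n)$ such that, for all large $n$,
\begin{equation}
H(3w(n),n)\geq c_0,\qquad c_0\leq V(w(n),3n),\qquad V(3w(n),n)\leq1-c_0.
\end{equation}
\end{theorem}

The proof in~\cite{dtt} is written for oriented bond percolation. It is stated
there that the results extend to the graphical representation of the contact
process, and this is the form we quote. We need the following routine
consequences.

\begin{lemma}\label{scale_lem}
There are constants $c\in(0,1)$ and $C_0<\infty$, and an integer $Q\geq2$,
such that for all large $n$, with $w=w(n)$:
\begin{itemize}
\item[(a)] $w(Qn)\geq3w$ and $w\leq C_0n$;
\item[(b)] $H(5w,3n)\geq c$;
\item[(c)] $V(w,jn)\geq c^j$ for all integers $j\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $c=c_0^3$, and choose $Q$ with $(1-c_0)^{3Q}<c_0$.

(a) Disjoint time intervals are independent, so
\[
V(3w,3Qn)\leq(1-c_0)^{3Q}<c_0\leq V(w(Qn),3Qn).
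\]
Hence $w(Qn)>3w$. A left--right crossing of $[0,3w]\times[0,n]$ requires
arrows on $3w$ consecutive edges, at increasing times in $[0,n]$. The
probability of this is the probability that a Poisson variable of mean $\lc n$
is at least $3w$. Thus $c_0\leq\lc n/(3w)$.

(b) Take left--right crossings of $[0,3w]\times[0,n]$ and
$[2w,5w]\times[2n,3n]$, and a vertical crossing of $[2w,3w]\times[0,3n]$. By
planarity these combine into the required crossing. Now apply Harris'
inequality.

(c) For $0\leq i<j$ take a vertical crossing $\gamma_i$ of
$[0,w]\times[in,(i+3)n]$, and horizontal crossings of
$[0,w]\times[(i+2)n,(i+3)n]$ in both directions. During $[(i+2)n,(i+3)n]$,
either $\gamma_i$ and $\gamma_{i+1}$ meet, or one of the two horizontal
crossings meets first $\gamma_i$ and then $\gamma_{i+1}$. So we can pass from
each $\gamma_i$ to the next, and Harris' inequality applies again.
\end{proof}

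The constants $c$, $C_0$ and $Q$ are fixed from now on.

\section{The critical process}\label{critical}

Our main results are as follows.

\begin{theorem}\label{main_thm}
There is an absolute constant $N_0$ with the following property. On every
star-like graph with at least $N_0$ arms, the contact process dies out for
$\l<\lc$ and survives strongly for $\l=\lc$. In particular $\theta$ is
discontinuous at $\lc$.
\end{theorem}

\begin{theorem}\label{life_thm}
For every $\gamma>0$ there is $N_1(\gamma)<\infty$ such that, on every
star-like graph with at least $N_1(\gamma)$ arms,
\begin{equation}
\liminf_{\l\uparrow\lc}\PP_\l\big(\tau>(\lc-\l)^{-\gamma}\big)>0.
\end{equation}
\end{theorem}

The proof has three parts. We first dispose of the case $\l<\lc$. Next we
divide time into blocks on a geometric sequence of scales. A block is good if
some arm carries a long path through it, and if this path connects to the
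corresponding paths of the neighbouring blocks. Blocks of different scales
share the core, so they are strongly dependent, and the main step is to show
that any given set of blocks is nevertheless exponentially unlikely to be bad.
Finally, we build an infinite path which stays at the smallest scale when it
can, and moves to larger scales to pass over bad blocks.

The first part is the blocking argument of~\cite{bjo} in an oriented setting.
It is essentially known, compare~\cite{mss,jung}.

\begin{lemma}\label{sub_lem}
On any star-like graph the process dies out if $\l<\lc$.
\end{lemma}

\begin{proof}
For $j\in\ZZ$ let $B_j$ be the event that both of the following hold.
\begin{itemize}
\item[(i)] No path lying within an arm starts at depth one, at a time at most
$j$, and reaches time $j+1$.
\item[(ii)] During $[j,j+1]$ every vertex of $K$ has a recovery mark, and no
arrow has an endpoint in $K$.
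\end{itemize}
On $B_j$, no path that starts in $K$ by time $j$ reaches time $j+1$.

Fix an arm, and let $v$ be its vertex of depth one. For $l\geq0$ let $E_l$ be
the event that a path in this arm joins $\{v\}\times[j-l-1,j-l]$ to time
$j+1$. Clearly $\PP(E_l)<1$. If $E_l$ occurs and $v$ has no recovery mark in
$[j-l-1,j-l]$, then there is such a path from $(v,j-l-1)$. So Harris'
inequality and exponential decay give $\PP(E_l)\leq eCe^{-\alpha l}$. By
Harris' inequality again,
\[
\PP(\mbox{no $E_l$ occurs})\geq\prod_{l\geq0}(1-\PP(E_l))>0.
\]
The arms are independent of each other and of (ii), so $\PP(B_j)>0$. The time
shift is ergodic, so almost surely $B_j$ occurs for some $j\geq0$.
\end{proof}

\subsection{Pillars in the half-planes}

Let $m\geq8$ be an even integer, to be chosen later independently of $G$.
Choose $n_0$ so large that Lemma~\ref{scale_lem} holds for $n\geq n_0$ and
$w(n_0)\geq|K|$. This is possible by Lemma~\ref{scale_lem}(a), and it is the
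only parameter that depends on the core. For $k\geq0$ put
\begin{equation}
n_k=n_0Q^k,\qquad w_k=w(n_k),\qquad\s_k=3n_{k+1},
\end{equation}
and for $k\geq-2$ put $T_k=3mQ^{k+3}n_0$. Note that
\begin{equation}\label{scales_eq}
w_{k+1}\geq3w_k,\qquad T_{k-2}=m\s_k,\qquad T_k=3mQ^3n_k\qquad(k\geq0).
\end{equation}

A \emph{block} of \emph{level} $k\geq0$ is a pair $x=(k,u)$ with $u\in\ZZ$.
Its \emph{window} is $I_x=[uT_k,(u+1)T_k)$. Split the arms into four groups of
size at least $\lfloor N/4\rfloor$, and assign a group to $x$ according to the
parities of $k$ and $u$.

A \emph{pillar} for $x$ is a path from time $uT_k$ to time $(u+2)T_k$ which
stays in one arm, at depths in $[w_k,2w_k]$. Let $i(x)$ be the first arm in
the group of $x$ that contains a pillar for $x$, if there is one. Let
$\Gamma_x$ be any pillar for $x$ in that arm.

A \emph{$k$-cell} is a time interval $[j\s_k,(j+1)\s_k]$ with $j\in\ZZ$. It is
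\emph{crossed from $i$ to $i'$} if, during the cell, some path in $Z_{ii'}$
goes from depth $2w_{k+1}$ in arm $i$ to depth $2w_{k+1}$ in arm $i'$ without
exceeding this depth.

\begin{definition}\label{good_def}
A \emph{transfer} from $x=(k,u)$ is a pair $(y,s)$, where
\[
s\in T_{k-1}\ZZ\cap(uT_k,(u+1)T_k]
\]
and $y\neq x$ is a block of level $k-1$, $k$ or $k+1$ with $s\in I_y$. Its
\emph{slots} are the $m$ $k$-cells that make up $[s,s+T_{k-2}]$. The transfer
\emph{succeeds} if $i(x)$ and $i(y)$ exist and some slot is crossed from
$i(x)$ to $i(y)$. The block $x$ is \emph{good} if all transfers from it
succeed, and \emph{bad} otherwise.
\end{definition}

There are at most $3Q$ transfers from $x$. In each of them $x$ and $y$ have
different groups, since either their levels differ by one or $y=(k,u+1)$. Both
$\Gamma_x$ and $\Gamma_y$ are defined throughout $[s,s+T_{k-2}]$, and they lie
at depth at most $2w_{k+1}$. Planarity in $Z_{i(x)i(y)}$ therefore gives the
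following.
\begin{equation}\label{transfer_eq}
\parbox{0.8\textwidth}{If $(y,s)$ succeeds, then during $[s,s+T_{k-2}]$ there
is a path which leaves $\Gamma_x$, visits $K$, and joins $\Gamma_y$.}
\end{equation}

We say that level $k$ is \emph{regular} at rate $\l$ if, for all blocks $x$ of
level $k$, all $k$-cells $J$ and all arms $i\neq i'$,
\begin{equation}\label{regular_eq}
\begin{split}
\PP_\l(\mbox{arm $i$ contains a pillar for $x$})&\geq\tfrac12c^{6mQ^3},\\
\PP_\l(\mbox{$J$ is crossed from $i$ to $i'$})&\geq\tfrac12c.
\end{split}
\end{equation}
At $\l=\lc$ all levels are regular, even without the factors $\frac12$. The
first bound is Lemma~\ref{scale_lem}(c). The second is
Lemma~\ref{scale_lem}(b), since the segment to be crossed has length at most
$4w_{k+1}+|K|\leq5w_{k+1}$.

\begin{proposition}\label{bad_prop}
For every $\delta>0$ there are $m$ and $N_*$, depending only on $\delta$, for
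which the following holds. Let $G$ have at least $N_*$ arms, let
$0\leq L\leq\infty$, and suppose that all levels $k\leq L+1$ are regular. Then
for every finite set $A$ of blocks of level at most $L$,
\begin{equation}
\PP(\mbox{all blocks in $A$ are bad})\leq\delta^{|A|}.
\end{equation}
\end{proposition}

The difficulty is that a crossing at level $k$ passes through all smaller
depths, where it may be obstructed by bad blocks of any lower level. We shall
see that, for a fixed proportion of the blocks in $A$, most slots are free of
such obstructions.

\begin{proof}
Define the \emph{range} of $x=(k,u)$ to be
\[
R_x=[(u-Q)T_k,(u+1+2Q)T_k].
\]
This is a union of $k$-cells, of total length at most $4QT_k$. It contains the
time intervals of all pillars and slots that appear in the transfers from $x$.
Say that two intervals \emph{overlap} if their interiors intersect. Let $r$ be
the least integer with $Q^r\geq4mQ^3$. Then $r\geq3$, $r=O(\log m)$, and
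$4QT_k\leq\s_{k+r}$. Hence the range of a block of level $k$ overlaps at most
two $(k+r)$-cells.

By the pigeonhole principle there is $A'\subseteq A$, with
$|A'|\geq|A|/(4Qr)$, on which $k$ is constant modulo $r$ and $u$ is constant
modulo $4Q$. Distinct blocks of $A'$ of the same level have ranges that do not
overlap.

\smallskip
\emph{Step 1: selection.} We go through the levels $k$ of this residue class
in increasing order, and accept or reject each block of $A'$. Call a $k$-cell
\emph{occupied} if it overlaps the range of an accepted block of level less
than $k$. A block $x\in A'$ of level $k$ is accepted if $R_x$ contains at most
$m/2$ occupied $k$-cells, and is rejected otherwise. This procedure depends
only on $A'$, and not on the graphical representation.

Let $b_k$ be the number of occupied $k$-cells. Let $a_k$ and $\rho_k$ be the
numbers of accepted and rejected blocks of level $k$. Each $(k+r)$-cell is a
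union of $k$-cells. So an occupied $(k+r)$-cell is of at least one of two
kinds.
\begin{itemize}
\item It overlaps the range of a block of $A'$ of level $k$. There are at most
$2(a_k+\rho_k)$ such cells.
\item It contains an occupied $k$-cell which is not in the range of any
rejected block of level $k$. There are at most $b_k-\rho_km/2$ such cells.
\end{itemize}
Since $m\geq8$, it follows that
\begin{equation}
b_{k+r}\leq b_k+2a_k-2\rho_k.
\end{equation}
The sequence $b_k$ starts at zero and is nonnegative, so
$\sum_k\rho_k\leq\sum_ka_k$. Thus at least $|A|/(8Qr)$ blocks are accepted.

\smallskip
\emph{Step 2: independence.} Let $x$ be an accepted block of level $k$. Each
transfer from $x$ has at least $m/2$ unoccupied slots. Let $D_x$ be the event
that, for some transfer $(y,s)$ from $x$, either one of $i(x),i(y)$ does not
exist, or no \emph{unoccupied} slot is crossed from $i(x)$ to $i(y)$. If $x$
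is bad then $D_x$ occurs.

The event $D_x$ is determined by the marks and arrows in two regions:
\begin{itemize}
\item[(I)] depths in $[w_{k-1},2w_{k+1}]$ during $R_x$, where we put
$w_{-1}=w_0$;
\item[(II)] depths at most $2w_{k+1}$, including the core, during the
unoccupied $k$-cells in $R_x$.
\end{itemize}
Let $x'$ be another accepted block, of level $k'\leq k$. If $k'=k$, then $R_x$
and $R_{x'}$ do not overlap. Otherwise $k'\leq k-3$, and both regions of $x'$
lie at depth at most $2w_{k'+1}$ and in the time interval $R_{x'}$. They miss
region (I) of $x$, because $2w_{k'+1}<w_{k-1}$ by~\eqref{scales_eq}. They miss
region (II) of $x$, because every $k$-cell overlapping $R_{x'}$ is occupied.
So the regions of distinct accepted blocks are disjoint up to null sets of
times, and the events $D_x$ are independent.

\smallskip
\emph{Step 3: the probability of $D_x$.} Fix a transfer $(y,s)$ from $x$. The
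arms are independent, so by~\eqref{regular_eq} the probability that $i(x)$ or
$i(y)$ does not exist is at most
\begin{equation}\label{pillar_eq}
2\big(1-\tfrac12c^{6mQ^3}\big)^{\lfloor N/4\rfloor}.
\end{equation}
Since $x$ and $y$ have different groups, the event $\{i(x)=i,\,i(y)=i'\}$ is
the intersection of an increasing event in arm $i$, an increasing event in arm
$i'$, and an event in the remaining arms. The event that some unoccupied slot
is crossed from $i$ to $i'$ is increasing, and depends only on $Z_{ii'}$.
Distinct slots are independent, so its probability is at least
$1-(1-c/2)^{m/2}$. By Harris' inequality, this bound also holds conditionally
on $\{i(x)=i,\,i(y)=i'\}$.

Given $m$, choose $N_*$ so that~\eqref{pillar_eq} is at most $(1-c/2)^{m/2}$
for $N\geq N_*$. Summing over transfers,
\[
\PP(D_x)\leq\varepsilon_m:=6Q(1-c/2)^{m/2}.
\]
For $m$ so large that $\varepsilon_m<1$, Steps 1 and 2 now give
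\[
\PP(\mbox{all blocks in $A$ are bad})\leq\varepsilon_m^{|A|/(8Qr)}.
\]
As $r=O(\log m)$, we have $\varepsilon_m^{1/(8Qr)}\leq\delta$ for large $m$.
\end{proof}

\subsection{Proof of the main results}

Let $0<\eta\leq1/8$, and take $m$ and $N_*$ from Proposition~\ref{bad_prop}
with
\[
\delta=\frac{\eta}{2(Q+2)^2}.
\]
Assume that $G$ has at least $N_*$ arms and that all levels $k\leq L+1$ are
regular. In what follows we consider only blocks of level at most $L$.

The next construction is that of~\cite{lip}, transplanted to the hierarchy of
blocks. A finite sequence of blocks is \emph{admissible} if it starts with a
bad block of level $0$, and each step is of one of two types.
\begin{itemize}
\item An \emph{up-step} goes from a block $x$ to the block of the next level
whose window contains $I_x$. It is allowed only if this block is bad.
\item A \emph{down-step} goes from a block $x$ of level $k\geq1$ to any block
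$y$ of level $k-1$ such that the closures of $I_x$ and $I_y$ intersect. It is
always allowed.
\end{itemize}
Let $S$ be the set of last blocks of admissible sequences.

\begin{lemma}\label{hill_lem}
For each block $x$ of level $k\leq L$ we have $\PP(x\in S)\leq\eta^{k+1}$.
\end{lemma}

\begin{proof}
If $x\in S$ then, erasing loops, $x$ is the end of an admissible sequence of
distinct blocks. Suppose that it has $j-1$ up-steps. Then it has $j-1-k$
down-steps, so $j\geq k+1$. Its first block and the endpoints of its up-steps
are $j$ distinct bad blocks. Tracing the sequence backwards from $x$, there
are at most $Q$ ways to undo an up-step and at most two ways to undo a
down-step. So there are at most $(Q+2)^{2j}$ candidates for each $j$. By
Proposition~\ref{bad_prop},
\[
\PP(x\in S)\leq\sum_{j\geq k+1}\big((Q+2)^2\delta\big)^j
=\sum_{j\geq k+1}(\eta/2)^j\leq\eta^{k+1}.\qedhere
\]
\end{proof}

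For $t\in\RR$, let $x(t)$ be the block of lowest level which is not in $S$ and
whose window contains $t$, if there is one. It is the same for all $t$ in a
window of level $0$. Since $S$ is closed under down-steps, a block whose
window contains $t$ belongs to $S$ if and only if its level is less than that
of $x(t)$.

\begin{lemma}\label{path_lem}
Let $0<t_1\leq\infty$, and suppose that $x(t)$ exists for all real
$t\in[0,t_1]$. Then there is a path which starts on $\Gamma_{x(0)}$ at time
$0$ and continues until time $t_1$. If $t_1=\infty$, this path visits $K$ at
arbitrarily large times.
\end{lemma}

\begin{proof}
Each $x(t)$ is good. Indeed, a bad block of level $0$ lies in $S$. If $x(t)$
has positive level, then the block one level below it whose window contains
$t$ lies in $S$, and so $x(t)$ would lie in $S$ if it were bad.

Call $s\in(0,t_1]$ a \emph{change time} if the blocks $x=x(s-)$ and $y=x(s)$
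are different. Let $k$ and $l$ be their levels. We claim that $(y,s)$ is a
transfer from $x$.

First, $|k-l|\leq1$. For if $k\geq l+2$, then the block of level $l+1$ whose
window contains the times just before $s$ lies in $S$. The closure of this
window contains $s$, so a down-step shows that $y\in S$, which is false. The
case $l\geq k+2$ is symmetric.

Second, $s$ is a multiple of $T_j$, where $j=\min(k,l)$. Otherwise the window
of a single block of level $j$ contains $s$ in its interior. If $k=l$, this
block equals both $x$ and $y$. If $k\neq l$, it equals one of $x,y$ and lies
below the other, so it is both outside and inside $S$. In either case we have
a contradiction.

Since $j\geq k-1$, and since $I_x$ contains the times just before $s$, the
claim follows. As $x$ is good, the transfer succeeds. By~\eqref{transfer_eq}
we may therefore pass from $\Gamma_x$ to $\Gamma_y$, through $K$, during
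$[s,s+T_{k-2}]$.

It remains to check that these passages come in the right order. Let $s'$ be
the next change time. It is a multiple of $T_{l-1}$, by the claim applied to
$y$, and hence of $T_{k-2}$. So is $s$, and thus $s'\geq s+T_{k-2}$. We
therefore arrive on $\Gamma_y$ no later than we are due to leave it, and the
pieces join into a single path. If there is a last change time, the final
pillar continues beyond $t_1$. If $t_1=\infty$ there are infinitely many
change times, because every window is bounded, and the path visits $K$ after
each of them.
\end{proof}

Let $U$ be the finite set of vertices of depth at most $2w_0$. There is
$p>0$, depending on $G$, such that for all $\l\in[\lc/2,\lc]$ and $v\in K$,
the process started from $v$ satisfies
\begin{equation}\label{fill_eq}
\PP_\l(U\subseteq\xi_1)\geq p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Extinction for $\l<\lc$ is Lemma~\ref{sub_lem}. Let $\l=\lc$, $\eta=1/8$ and
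$N_0=N_*$. All levels are regular, so we may take $L=\infty$. By
Lemma~\ref{hill_lem}, almost surely $x(t)$ exists for all $t$. With
probability at least $1-\eta$ the block $x(0)$ has level $0$, in which case
$\Gamma_{x(0)}$ lies in $U$. By Lemma~\ref{path_lem}, the process started from
$U$ infects $K$ at arbitrarily large times with probability at least $1-\eta$.

By~\eqref{fill_eq} and the Markov property, the process started from $o$ does
so with probability at least $p(1-\eta)$. Whenever $K$ contains an infected
vertex, $o$ is infected one unit of time later with conditional probability at
least $p$. The conditional Borel--Cantelli lemma now gives strong survival.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{life_thm}]
Take $\eta=\min(1/8,Q^{-2(\gamma+1)})$ and $N_1(\gamma)=N_*$. Write
$\l=\lc-h$. The graphical representation at rate $\l$ is obtained from that at
rate $\lc$ by deleting arrows independently, the deleted arrows having rate
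$h$ on each oriented edge. The probability of an event determined by a segment
of $w$ edges during a time $t$ therefore changes by at most $2hwt$.

For the two events in~\eqref{regular_eq}, Lemma~\ref{scale_lem}(a) shows that
$wt$ is at most $n_k^2$ times a constant depending on $m$. At $\lc$ these
bounds hold without the factors $\frac12$. So there is $c_1=c_1(m)>0$ such
that all levels $k\leq L+1$ are regular whenever $hn_L^2\leq c_1$. For small
$h$ let $L$ be the largest such integer. Then $Q^{2L}\geq c_2/h$, where
$c_2>0$ does not depend on $h$.

Put $t_1=\eta^{-L}T_L$. At most $\eta^{-L}+1$ windows of level $L$ meet
$[0,t_1]$. By Lemma~\ref{hill_lem}, with probability at least
\[
1-\eta-(\eta^{-L}+1)\eta^{L+1}\geq1-3\eta\geq\tfrac12,
\]
neither the block $(0,0)$ nor any of these blocks of level $L$ lies in $S$. On
this event Lemma~\ref{path_lem} gives a path from $U\times\{0\}$ to time
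$t_1$. Hence $\PP_\l(\tau>t_1)\geq p/2$ by~\eqref{fill_eq}. Finally, for small
$h$,
\[
t_1\geq\eta^{-L}\geq(c_2/h)^{\gamma+1}\geq h^{-\gamma}.\qedhere
\]
\end{proof}

\end{document}
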